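\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\dive}{div}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\tL}{\widetilde{L}}
\newcommand{\Dj}{\dot{\Delta}_j}
\allowdisplaybreaks

\title[The two-fluid system with common pressure]{A short proof of global
existence for the compressible two-fluid system with common pressure}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Two-fluid model; effective velocity; global existence; time decay;
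Besov spaces.}

\begin{document}

\begin{abstract}
We study the viscous compressible two-fluid system with two velocities and one
pressure in $\R^d$, $d\ge3$. Shou, Wu, Yao and Zhang showed that small
perturbations of a constant state in Besov spaces give rise to unique global
solutions. We give a short proof of their theorem. Once the effective
velocities are substituted into the mass equations, the two densities solve a
transport system with a relaxation term of rank one. This system has a diagonal
symmetrizer, so a single energy identity for the densities removes the apparent
loss of a derivative. We also obtain the decay rates of the heat equation up to
the endpoint space $\dot B^{d/2}_{2,1}$, for data whose low frequencies are
bounded, and not necessarily small, in a Besov space of lower index.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background and motivation}
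In an averaged description of a two-phase flow, each phase keeps its own density
and velocity and fills a fraction of the volume at every point. Such models are
widely used for gas--liquid mixtures; see \cite{BDGG}. We study the viscous model
with a single pressure, posed in $\R^d$ with $d\ge3$:
\begin{equation}\label{sys}
\left\{
\begin{aligned}
&\partial_t(\alpha^\pm\rho^\pm)+\dive(\alpha^\pm\rho^\pm u^\pm)=0,\\
&\partial_t(\alpha^\pm\rho^\pm u^\pm)+\dive(\alpha^\pm\rho^\pm u^\pm\otimes u^\pm)
 +\alpha^\pm\nabla P=\dive(\alpha^\pm\tau^\pm),\\
&\alpha^++\alpha^-=1,\qquad P=P^+(\rho^+)=P^-(\rho^-).
\end{aligned}
\right.
\end{equation}
The unknowns are the volume fractions $\alpha^\pm$, the densities $\rho^\pm$ and
the velocities $u^\pm$. The pressure laws $P^\pm$ are smooth on $(0,\infty)$ and
have positive derivatives. The stresses have constant coefficients:
\[
\tau^\pm=\mu^\pm(\nabla u^\pm+\nabla^tu^\pm)+\lambda^\pm\dive u^\pm\,{\rm Id},
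\qquad \mu^\pm>0,\quad 2\mu^\pm+d\lambda^\pm\ge0.
\]
In particular $\nu^\pm:=2\mu^\pm+\lambda^\pm>0$. We prescribe initial data
\begin{equation}\label{data}
(\alpha^\pm,\rho^\pm,u^\pm)|_{t=0}=(\alpha_0^\pm,\rho_0^\pm,u_0^\pm)
\end{equation}
that satisfy the last line of \eqref{sys}, with pressure $P_0$. They are close to
a constant state $(\bar\alpha^\pm,\bar\rho^\pm,0)$, where
$\bar\alpha^\pm,\bar\rho^\pm>0$, $\bar\alpha^++\bar\alpha^-=1$ and
$P^\pm(\bar\rho^\pm)=\bar P$.

Much of the global theory concerns variants of \eqref{sys} with an additional
stabilizing mechanism. With capillary forces, Bresch--Desjardins--Ghidaglia--Grenier
\cite{BDGG} constructed weak solutions and Cui--Wang--Yao--Zhu \cite{CWYZ} proved
the decay of small solutions. Wu--Wu--Zhang \cite{WWZ} recently obtained global
solutions in that setting without a low-frequency assumption. When the two
pressures differ by a suitable decreasing function of $\alpha^-\rho^-$, small
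global solutions are due to Evje--Wang--Wen \cite{EWW} and, in critical spaces, to
He--Li--Wu--Zhang \cite{HLWZ}.

Without such a mechanism, Bresch--Huang--Li \cite{BHL} found weak solutions in one
dimension, and Wu--Yao--Zhang \cite{WYZ} found classical solutions for
perturbations that are small in $L^1\cap H^3(\R^3)$. Shou--Wu--Yao--Zhang
\cite{SWYZ} removed the $L^1$ condition and treated every $d\ge3$, with
perturbations small in $\dot B^{d/2-2}_{2,1}\cap\dot B^{d/2+1}_{2,1}$. A related
result of Wang and Wen, for $H^3$ data with an $L^p$ condition, $1\le p<6/5$, is
described in \cite[Section 1.1]{HLWZ}.

As far as we know, the proof in \cite{SWYZ} is the only one available for its
class of data. It uses separate Lyapunov functionals at low and high frequencies.
Its top-order estimate combines an energy identity for all the densities and
velocities with a second identity for the rewritten mass equations, and involves
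six families of commutators. Existence comes from a Friedrichs scheme and
compactness, and uniqueness from a further energy argument. Our aim is to prove
the same theorem with less. We use
\begin{itemize}
\item one constant-coefficient Lyapunov functional, valid at all frequencies;
\item one top-order energy identity, which involves only the densities;
\item one contraction, which gives both existence and uniqueness.
\end{itemize}
Everything else is a textbook estimate, recalled in Appendix \ref{app}.

\subsection{Main results}
Throughout the paper
\[
s=\frac d2,\qquad B^\sigma=\dot B^\sigma_{2,1},\qquad
B^{\sigma,\sigma'}=B^\sigma\cap B^{\sigma'},
\]
and $\tL^p$ denotes the Chemin--Lerner norms of Section \ref{sec2}. We write
$u=(u^+,u^-)$, and likewise for other pairs. Let $R^\pm=\alpha^\pm\rho^\pm$,
$\bar R^\pm=\bar\alpha^\pm\bar\rho^\pm$ and $v=\nu^+u^+-\nu^-u^-$. The
functionals of \cite{SWYZ} are
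\begin{align*}
\cE_0&=\|R_0^+-\bar R^+\|_{B^{s-1,s+1}}+\|(P_0-\bar P,u_0)\|_{B^{s-2,s+1}},\\
\cE(t)&=\|R^+-\bar R^+\|_{\tL^\infty_t(B^{s-1,s+1})}
 +\|(P-\bar P,u)\|_{\tL^\infty_t(B^{s-2,s+1})},\\
\mathcal D(t)&=\|P-\bar P\|_{L^1_t(B^s)}+\|u\|_{L^1_t(B^{s,s+1})}
 +\|u\|_{\tL^2_t(B^{s+2})}+\|\dive v\|_{L^1_t(B^{s+1})}.
\end{align*}

\begin{theorem}[{\cite[Theorem 1.1]{SWYZ}}]\label{thm1}
Let $d\ge3$. There are constants $\varepsilon_0,C>0$ with the following property.
If $\cE_0\le\varepsilon_0$, then \eqref{sys}--\eqref{data} has a unique global
strong solution in the class
\begin{equation}\label{class}
\left\{
\begin{aligned}
&\alpha^\pm-\bar\alpha^\pm\in\mathcal C(\R_+;B^{s-1,s+1}),\\
&\rho^\pm-\bar\rho^\pm,\ P-\bar P\in\mathcal C(\R_+;B^{s-2,s+1})\cap L^1(\R_+;B^s),\\
&u^\pm\in\mathcal C(\R_+;B^{s-2,s+1})\cap L^1(\R_+;B^{s,s+1})\cap L^2(\R_+;B^{s+2}),\\
&\dive v\in L^1(\R_+;B^{s+1}),
\end{aligned}
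\right.
\end{equation}
and this solution satisfies
\begin{equation}\label{bound}
\cE(t)+\mathcal D(t)\le C\cE_0\qquad\text{for all }t\ge0.
\end{equation}
\end{theorem}

\begin{remark}
We have corrected two misprints in the arXiv version of \cite{SWYZ}. First, the
formula for $\cE_0$ there measures $P_0-\bar P$ only in $B^{s-2,s}$. The
$B^{s+1}$ norm must be included, because \eqref{bound} at $t=0$ bounds it by
$C\cE_0$; both the introduction and the proof of \cite{SWYZ} use it. Second,
$\mathcal D(t)$, which is already a time integral, appears there under another
time integral.
\end{remark}

The same reformulation gives the large-time behavior. The next result plays no
part in the proof of Theorem \ref{thm1}.

\begin{theorem}\label{thm2}
Let $d\ge3$ and $-s\le\sigma_0<s-2$. Assume that $\cE_0$ is below a threshold,
which may depend on $\sigma_0$, and that
\[
M:=\cE_0+\|(P_0-\bar P,u_0)\|_{\dot B^{\sigma_0}_{2,\infty}}<\infty.
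\]
Then the solution of Theorem \ref{thm1} satisfies, for all $t\ge0$,
\begin{align}
\|(P-\bar P,u)(t)\|_{B^\sigma}&\le C_\sigma M(1+t)^{-\frac12(\sigma-\sigma_0)},
 \qquad\sigma_0<\sigma\le s,\label{dec1}\\
\|u(t)\|_{B^{s+1}}&\le CM(1+t)^{-\frac12(s-\sigma_0)},\label{dec2}\\
\|R^\pm(t)-R^\pm_\infty\|_{B^s}&\le CM(1+t)^{-\frac12(s-2-\sigma_0)},\label{dec3}
\end{align}
where $R^\pm_\infty=R_0^\pm-\int_0^\infty\dive(R^\pm u^\pm)\,dt$.
\end{theorem}

\begin{remark}
Under the assumption $M<\infty$, the rate \eqref{dec1} is obtained in \cite{SWYZ}
for $\sigma\le s-2$. The range $\sigma<s$, and \eqref{dec2}--\eqref{dec3} with an
arbitrarily small loss in the exponent, are obtained there when $M$ and
$\|R_0^+-\bar R^+\|_{\dot B^{\sigma_0+1}_{2,\infty}}$ are small. Theorem
\ref{thm2} needs neither of these two conditions and has no loss.
\end{remark}

\subsection{Reformulation}
The symbol $\sum$ without an index means summation over the two signs. Set
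\[
\theta=P-\bar P,\qquad r^\pm=\frac{R^\pm}{\bar\rho^\pm}-\bar\alpha^\pm,
\qquad z=r^++r^-.
\]
For small $\theta$, the density $\rho^\pm$ is a smooth increasing function of
$\theta$, and we can write
\[
V^\pm:=\frac{\bar\rho^\pm}{\rho^\pm}=1-\theta\chi^\pm(\theta),
\qquad \chi^\pm\text{ smooth and positive}.
\]
Since $\alpha^\pm=(\bar\alpha^\pm+r^\pm)V^\pm$, the constraint
$\alpha^++\alpha^-=1$ reads
\begin{equation}\label{closure}
z=\theta\sum(\bar\alpha^\pm+r^\pm)\chi^\pm(\theta).
\end{equation}
Near the origin, the implicit function theorem solves \eqref{closure} for $r^-$ as
a smooth function of $(r^+,\theta)$. It also solves it for $\theta$ as a smooth
function $\Pi(r)$, and \eqref{closure} shows that this function factors:
\begin{equation}\label{factor}
\theta=\Pi(r)=H(r)\,z,\qquad H\text{ smooth and positive}.
\end{equation}
Thus $\alpha^\pm$, $\rho^\pm$ and $V^\pm$ are smooth functions of $r$.

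Let $\cL^\pm=\mu^\pm\Delta+(\mu^\pm+\lambda^\pm)\nabla\dive$. We multiply the
momentum equations by $V^\pm/\alpha^\pm$. Near the constant state, \eqref{sys} is
then equivalent to
\begin{equation}\label{S}
\left\{
\begin{aligned}
&\partial_tr^\pm+u^\pm\cdot\nabla r^\pm=-(\bar\alpha^\pm+r^\pm)\dive u^\pm,\\
&\bar\rho^\pm\partial_tu^\pm-\cL^\pm u^\pm+\nabla\theta=F^\pm,\qquad\theta=\Pi(r),
\end{aligned}
\right.
\end{equation}
where
\[
F^\pm=(V^\pm-1)(\cL^\pm u^\pm-\nabla\theta)+V^\pm\tau^\pm\nabla\log\alpha^\pm
-\bar\rho^\pm u^\pm\cdot\nabla u^\pm.
\]
Put $\Pi_\pm=\partial\Pi/\partial r^\pm$ and
$\beta^\pm=\bar\alpha^\pm\Pi_\pm(0)=\bar\alpha^\pm H(0)>0$. The chain rule gives
\begin{equation}\label{theta}
\partial_t\theta+\sum\beta^\pm\dive u^\pm=f,
\end{equation}
where
\[
f=-\sum\Big(\Pi_\pm(r)\,u^\pm\cdot\nabla r^\pm
+\big[(\bar\alpha^\pm+r^\pm)\Pi_\pm(r)-\beta^\pm\big]\dive u^\pm\Big).
\]

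Finally, we introduce the effective velocities
$w^\pm=u^\pm-(\nu^\pm)^{-1}\nabla\Delta^{-1}\theta$. They satisfy
\begin{equation}\label{wid}
\begin{gathered}
\cL^\pm w^\pm=\cL^\pm u^\pm-\nabla\theta,\qquad
\dive u^\pm=\dive w^\pm+\frac{\theta}{\nu^\pm},\\
v=\nu^+w^+-\nu^-w^-.
\end{gathered}
\end{equation}
Inserting the second identity and \eqref{factor} into the mass equations, we obtain
\begin{equation}\label{relax}
\partial_tr^\pm+u^\pm\cdot\nabla r^\pm+k^\pm(r^++r^-)
=-(\bar\alpha^\pm+r^\pm)\dive w^\pm,
\end{equation}
with the positive coefficients $k^\pm=(\bar\alpha^\pm+r^\pm)H(r)/\nu^\pm$.

\subsection{Difficulties and strategies}
The difficulty is a loss of one derivative. To bound $\theta$ in $L^1_t(B^s)$ we
need $f\in L^1_t(B^s)$. Since $f$ contains $u^\pm\cdot\nabla r^\pm$, this calls
for $r\in L^\infty_t(B^{s+1})$. If the two mass equations are estimated one at a
time, that bound requires $\dive u^\pm\in L^1_t(B^{s+1})$, and hence
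$\theta\in L^1_t(B^{s+1})$.

System \eqref{relax} breaks this circle. Its right-hand side lies in
$L^1_t(B^{s+1})$ by parabolic smoothing. The term that is too rough is now
$k^\pm z$, and it does not have to be estimated. Indeed, if we multiply the two
equations by $r^\pm/k^\pm$ and add them, it produces the square $z^2$, with the
good sign. The weights are diagonal, so each transport term meets only its own
unknown, and it does not matter that $u^+\ne u^-$.

Several ingredients come from earlier work. The choice of norms is that of
\cite{SWYZ}. That paper also uses variable weights in its energy estimates, and it
bounds $\cL^\pm u^\pm-\nabla\theta$ by maximal regularity in order to control
$\dive v$. The effective velocity is due to Haspot \cite{Has} and goes back to
Hoff's effective viscous flux \cite{Hoff}. He--Li--Wu--Zhang \cite{HLWZ} insert two
effective velocities into the mass equations of the model with unequal pressures.
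They arrive at a constant damping matrix with positive determinant, and that
determinant vanishes when the pressures are equal. The fact behind
\eqref{factor}, that isobars are straight lines in the $(R^+,R^-)$ plane, is
elementary and appears for instance in \cite{VZ}. Our Lyapunov functional is the
classical one of Shizuta--Kawashima \cite{SK}, localized as in Danchin \cite{Dan}.
The new step is to keep the exact rank-one form \eqref{relax} and to symmetrize it
by itself.

Section \ref{sec2} fixes the notation. Theorem \ref{thm1} is proved in Section
\ref{sec3} and Theorem \ref{thm2} in Section \ref{sec4}.

\section{Preliminaries}\label{sec2}

We write $a\lesssim b$ for $a\le Cb$, where $C$ does not depend on the solution or
on the time interval. The norm and inner product of $L^2(\R^d)$ are $\|\cdot\|$ and
$(\cdot\,|\,\cdot)$. The homogeneous Littlewood--Paley blocks are $a_j=\Dj a$,
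$j\in\mathbb Z$; the subscript $0$ is reserved for initial values. As in
\cite[Chapter 2]{BCD}, distributions are taken in $\mathcal S_h'$, and
\[
\|a\|_{\dot B^\sigma_{2,q}}=\big\|(2^{j\sigma}\|a_j\|)_j\big\|_{\ell^q},\qquad
\|a\|_{\tL^p(J;\dot B^\sigma_{2,q})}
=\big\|(2^{j\sigma}\|a_j\|_{L^p(J;L^2)})_j\big\|_{\ell^q}.
\]
A subscript $T$ stands for $J=[0,T]$. The superscripts $\ell$ and $h$ on a norm,
used only in Section \ref{sec4}, restrict it to $j\le0$ and to $j>0$.

We use the following facts freely. The space $B^s$ embeds in $L^\infty$, and
$B^{\sigma,\sigma'}$ embeds in $B^{\sigma''}$ for $\sigma\le\sigma''\le\sigma'$. A
homogeneous Fourier multiplier of degree $n$, smooth away from the origin, lowers
the index by $n$. Moreover $\tL^1_T(B^\sigma)=L^1_T(B^\sigma)$, and
\begin{equation}\label{L2}
\|a\|_{L^2_T(B^\sigma)}\le\|a\|_{\tL^2_T(B^\sigma)}
\le\|a\|_{\tL^\infty_T(B^\sigma)}+\|a\|_{L^1_T(B^\sigma)}.
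\end{equation}
An element of $\tL^\infty_T(B^\sigma)$ whose blocks are continuous in time is
continuous with values in $B^\sigma$.

Two spaces occur often:
\[
\cA=B^{s-1,s+1},\qquad\cZ=B^{s-2,s}.
\]
Since $s>1$, Lemma \ref{prod} shows that $\cA$ is an algebra and that
\begin{equation}\label{laws}
B^s\cdot\cZ\subset\cZ,\qquad B^{s-1,s}\cdot B^{s-1,s}\subset\cZ.
\end{equation}
The letter $\phi$ denotes any function that is smooth near the origin. Let
$\|r\|_{\tL^\infty_T(\cA)}$ be small. Writing $\phi(r)=\phi(0)+(\phi(r)-\phi(0))$
and applying Lemmas \ref{prod} and \ref{comp}, we get
\begin{equation}\label{mult}
\|\phi(r)a\|_{\tL^p_T(X)}\lesssim\|a\|_{\tL^p_T(X)},\qquad1\le p\le\infty.
\end{equation}
Here $X$ is $B^\sigma$ with $-s<\sigma\le s$, or $B^{s,s+1}$, or
$\dot B^\sigma_{2,\infty}$ with $-s\le\sigma<s$. By Taylor's formula,
$\phi(r)-\phi(\underline r)$ is a smooth function of $(r,\underline r)$ times
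$r-\underline r$. Hence, on a small ball of $\cA$, the map
$r\mapsto\phi(r)-\phi(0)$ is Lipschitz both for the norm of $B^s$ and for that of
$\cA$.

\section{Global existence: Proof of Theorem \ref{thm1}}\label{sec3}

Since $r_0^-$ is a smooth function of $(r_0^+,\theta_0)$ that vanishes at the
origin, Lemma \ref{comp} gives $\|r_0\|_\cA\lesssim\cE_0$. Write $U=(\theta,u)$ and
$N=(f,F)$, and define
\begin{align*}
\cI(T)&=\|\theta\|_{L^1_T(B^s)}+\|u\|_{L^1_T(B^{s,s+1})}
 +\|w\|_{L^1_T(B^{s+1,s+2})},\\
\cX(T)&=\|r\|_{\tL^\infty_T(\cA)}+\|U\|_{\tL^\infty_T(B^{s-2,s+1})}
 +\|u\|_{\tL^2_T(B^{s+2})}+\cI(T).
\end{align*}

\begin{proposition}\label{apriori}
There are constants $\delta_0>0$ and $C_0\ge1$ such that the following holds for
every finite $T$. Let $(r,u)\in\mathcal C([0,T];\cA)$ solve \eqref{S}, with
$u\in\tL^2_T(B^{s+2})$ and
\[
\cE_0+\|(r,u)\|_{\tL^\infty_T(\cA)}\le\delta_0.
\]
Then $\cX(T)\le C_0\cE_0$.
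\end{proposition}

Note that $\cI(T)$ is finite under these assumptions. The proposition is proved in
the next three subsections.

\subsection{The nonlinear terms}

\begin{lemma}\label{nonlin}
Let $1\le p\le\infty$, and let $(r,u)$ be any pair with
$\|(r,u)\|_{\tL^\infty_T(\cA)}\le\delta$, where $\delta$ is small. Then, with
$\theta=\Pi(r)$,
\[
\|N\|_{\tL^p_T(\cZ)}\lesssim\delta\Big(\|u\|_{\tL^p_T(B^{s,s+1})}
+\|\cL u-\nabla\theta\|_{\tL^p_T(B^{s-1,s})}\Big).
\]
\end{lemma}

\begin{proof}
Each component of $N$ is a finite sum of terms, each of which is a function
$\phi(r)$ times a product of components of the form
\begin{equation}\label{terms}
u\,\nabla r,\qquad u\,\nabla u,\qquad\nabla u\,\nabla r,\qquad
r\,\nabla u,\qquad r\,(\cL u-\nabla\theta).
\end{equation}
By \eqref{mult} we may drop $\phi(r)$. For the first three products, use the first
law in \eqref{laws} and $\|(\nabla r,\nabla u)\|_{\tL^\infty_T(\cZ)}\lesssim\delta$.
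For the last two, use the second law and
$\|r\|_{\tL^\infty_T(B^{s-1,s})}\lesssim\delta$.
\end{proof}

\subsection{The dissipative components}

\begin{lemma}\label{diss}
Under the assumptions of Proposition \ref{apriori},
\[
\|U\|_{\tL^\infty_T(\cZ)}+\cI(T)\lesssim\cE_0.
\]
\end{lemma}

\begin{proof}
Equations \eqref{theta} and $\eqref{S}_2$ form a constant-coefficient system for
$U$ with source $N$. Let $\omega_j=4^j/(1+4^j)$. We claim that, for $t\ge t_0$,
\begin{equation}\label{duh}
\|U_j(t)\|\lesssim e^{-c\omega_j(t-t_0)}\|U_j(t_0)\|
+\int_{t_0}^te^{-c\omega_j(t-t')}\|N_j(t')\|\,dt'.
\end{equation}
By Duhamel's formula it suffices to treat $N=0$. In that case
\begin{align*}
\frac12\frac{d}{dt}\Big(\|\theta_j\|^2+\sum\beta^\pm\bar\rho^\pm\|u_j^\pm\|^2\Big)
&=\sum\beta^\pm(\cL^\pm u_j^\pm\,|\,u_j^\pm)\le-c\,4^j\|u_j\|^2,\\
\frac{d}{dt}\,\bar\rho^+(u_j^+\,|\,\nabla\theta_j)
&=(\cL^+u_j^+-\nabla\theta_j\,|\,\nabla\theta_j)
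 +\bar\rho^+\Big(\dive u_j^+\,\Big|\sum\beta^\pm\dive u_j^\pm\Big)\\
&\le-c\,4^j\|\theta_j\|^2+C(1+4^j)4^j\|u_j\|^2.
\end{align*}
Add $\eta/(1+4^j)$ times the second inequality to the first, with $\eta>0$ small
and independent of $j$. The resulting functional is equivalent to $\|U_j\|^2$, and
its derivative is at most $-c\omega_j\|U_j\|^2$. This proves \eqref{duh}.

It follows that
\begin{equation}\label{block}
\|U_j\|_{L^\infty_T(L^2)}+\omega_j\|U_j\|_{L^1_T(L^2)}
\lesssim\|U_j(0)\|+\|N_j\|_{L^1_T(L^2)}.
\end{equation}
Multiply by $2^{js}/\omega_j=2^{j(s-2)}+2^{js}$ and sum over $j$:
\[
\|U\|_{\tL^\infty_T(\cZ)}+\|U\|_{L^1_T(B^s)}\lesssim K,
\qquad K:=\cE_0+\|N\|_{L^1_T(\cZ)}.
\]

We now use the smoothing estimate \eqref{maxreg}, with $p=1$, twice. Applied to
$\eqref{S}_2$ with $\sigma=s-1$, it gives $\|u\|_{L^1_T(B^{s+1})}\lesssim K$, and
therefore $\|w\|_{L^1_T(B^{s+1})}\lesssim K$. Next, by \eqref{wid},
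\begin{equation}\label{weq}
\bar\rho^\pm\partial_tw^\pm-\cL^\pm w^\pm
=F^\pm-\frac{\bar\rho^\pm}{\nu^\pm}\nabla\Delta^{-1}
\big(f-\beta^+\dive u^+-\beta^-\dive u^-\big).
\end{equation}
The norm of the right-hand side in $L^1_T(B^s)$ is $\lesssim K$, and
$\|w_0\|_{B^s}\lesssim\cE_0$. So \eqref{maxreg} with $\sigma=s$ gives
$\|w\|_{L^1_T(B^{s+2})}\lesssim K$.

Since $\cL u-\nabla\theta=\cL w$, Lemma \ref{nonlin} with $p=1$ shows that
$K\lesssim\cE_0+\delta_0\cI(T)$. We have proved
\[
\|U\|_{\tL^\infty_T(\cZ)}+\cI(T)\lesssim\cE_0+\delta_0\cI(T),
\]
and the last term is absorbed when $\delta_0$ is small.
\end{proof}

\subsection{The non-dissipative components}

\begin{lemma}\label{dens}
Under the assumptions of Proposition \ref{apriori},
\[
\|(r,\theta)\|_{\tL^\infty_T(\cA)}+\|\theta\|_{\tL^2_T(B^{s,s+1})}\lesssim\cE_0.
\]
\end{lemma}

\begin{proof}
By $\eqref{S}_1$ and Lemma \ref{prod},
\begin{equation}\label{dtr}
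\|\partial_tr\|_{B^{s-1,s}}\lesssim\|u\|_{B^{s,s+1}}.
\end{equation}
Integrating in time and using Lemma \ref{diss}, we get
$\|r\|_{\tL^\infty_T(B^{s-1})}\lesssim\cE_0$.

For the top order, apply $\Dj$ to \eqref{relax}:
\[
\partial_tr_j^\pm+u^\pm\cdot\nabla r_j^\pm+k^\pm z_j=G_j^\pm,
\]
where
\[
G_j^\pm=-\Dj\big((\bar\alpha^\pm+r^\pm)\dive w^\pm\big)
+[u^\pm,\Dj]\cdot\nabla r^\pm+[k^\pm,\Dj]z.
\]
Multiply by $r_j^\pm/k^\pm$, integrate, and add the two equations. Since
$r_j^++r_j^-=z_j$, we find
\begin{equation}\label{key}
\begin{aligned}
\frac12\frac{d}{dt}\sum\int\frac{|r_j^\pm|^2}{k^\pm}\,dx+\|z_j\|^2
&=\frac12\sum\int\Big(\partial_t\frac1{k^\pm}+\dive\frac{u^\pm}{k^\pm}\Big)
 |r_j^\pm|^2\,dx\\
&\quad+\sum\int\frac{G_j^\pm r_j^\pm}{k^\pm}\,dx.
\end{aligned}
\end{equation}
The weights $k^\pm$ are smooth functions of $r$, bounded above and below by
positive constants. By \eqref{dtr}, the factor in parentheses is bounded in
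$L^\infty$ by $C\|u\|_{B^{s,s+1}}$. By Lemma \ref{diss}, the time integral of this
bound is at most $C\delta_0$. So the first term on the right is absorbed after
integration in time, and
\begin{equation}\label{key2}
\|r_j\|_{L^\infty_T(L^2)}+\|z_j\|_{L^2_T(L^2)}
\lesssim\|r_j(0)\|+\|G_j\|_{L^1_T(L^2)}.
\end{equation}
We estimate the first term of $G_j^\pm$ by \eqref{mult} and the two commutators by
Lemma \ref{comm}. This gives
\[
\sum_j2^{j(s+1)}\|G_j\|\lesssim\|w\|_{B^{s+1,s+2}}
+\|r\|_{B^{s+1}}\big(\|u\|_{B^{s+1}}+\|z\|_{B^s}\big).
\]
As $z=\theta/H(r)$, we have $\|z\|_{B^s}\lesssim\|\theta\|_{B^s}$. Thus the time
integral of the right-hand side is $\lesssim\cI(T)\lesssim\cE_0$. Summing
\eqref{key2} with the weights $2^{j(s+1)}$, we obtain
\[
\|r\|_{\tL^\infty_T(B^{s+1})}+\|z\|_{\tL^2_T(B^{s+1})}\lesssim\cE_0.
\]

Lemma \ref{comp} now bounds $\theta=\Pi(r)$ in $\tL^\infty_T(\cA)$. By
\eqref{mult}, \eqref{L2} and Lemma \ref{diss}, we also have
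$\|z\|_{\tL^2_T(B^s)}\lesssim\|\theta\|_{\tL^2_T(B^s)}\lesssim\cE_0$. Hence
\eqref{mult} bounds $\theta=H(r)z$ in $\tL^2_T(B^{s,s+1})$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{apriori}]
Only the highest norms of $u$ remain. By \eqref{L2} and Lemma \ref{diss},
$\|u\|_{\tL^2_T(B^s)}\lesssim\cE_0$. Apply \eqref{maxreg} to $\eqref{S}_2$ with
$p=2$ and $\sigma=s+1$, and then use Lemma \ref{dens} and Lemma \ref{nonlin} with
$p=2$:
\begin{align*}
\|u\|_{\tL^\infty_T(B^{s+1})}+\|u\|_{\tL^2_T(B^{s+2})}
&\lesssim\cE_0+\|(\nabla\theta,F)\|_{\tL^2_T(B^s)}\\
&\lesssim\cE_0+\delta_0\|u\|_{\tL^2_T(B^{s+2})}.
\end{align*}
The last term is finite by assumption and can be absorbed.
\end{proof}

\subsection{Global existence}
On a short time interval no derivative is lost, and the usual iteration applies.
For $T\le1$ put
\begin{align*}
\|(r,u)\|_T&=\|(r,u)\|_{\tL^\infty_T(\cA)}+\|u\|_{\tL^2_T(B^{s+2})},\\
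|(r,u)|_T&=\sqrt T\,\|r\|_{L^\infty_T(B^s)}+\|u\|_{L^1_T(B^{s,s+1})}.
\end{align*}

\begin{lemma}\label{local}
There are constants $T_*>0$ and $0<\delta_1<\delta\le\delta_0/3$ such that:
\begin{enumerate}
\item[(i)] if $\|(r_0,u_0)\|_\cA\le\delta_1$, then \eqref{S} has a solution in
$\mathcal C([0,T_*];\cA)$ with these data and with $\|(r,u)\|_{T_*}\le\delta$;
\item[(ii)] if $T\le T_*$, two solutions in $\mathcal C([0,T];\cA)$ with the same
data coincide, provided both have norm at most $\delta$ in $L^\infty_T(\cA)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\|(r,u)\|_T\le\delta$. Define $\Phi(r,u)=(r',u')$ by solving, with data
$(r_0,u_0)$, the decoupled linear equations
\[
\partial_tr'+u\cdot\nabla r'=-(\bar\alpha+r)\dive u,\qquad
\bar\rho\,\partial_tu'-\cL u'=F(r,u)-\nabla\Pi(r)
\]
for each sign. The first right-hand side has norm $\lesssim\sqrt T\delta$ in
$L^1_T(\cA)$. By Lemma \ref{nonlin}, the second has norm
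$\lesssim\delta^2+\sqrt T\delta$ in $\tL^2_T(\cZ)$. We apply Lemma \ref{transp},
and \eqref{maxreg} with $p=2$ and $\sigma=s\pm1$. They show that
$\Phi(r,u)\in\mathcal C([0,T];\cA)$ and
\begin{equation}\label{ball}
\|\Phi(r,u)\|_T\le C\|(r_0,u_0)\|_\cA+C(\sqrt T+\delta)\delta.
\end{equation}

Let $(\underline r,\underline u)$ be a second pair, and write
$\tilde a=a-\underline a$ for differences. In this paragraph we assume only that
the two pairs and their images have norm at most $\delta$ in $L^\infty_T(\cA)$. We
have
\[
\partial_t\tilde r'+u\cdot\nabla\tilde r'
=-\tilde u\cdot\nabla\underline r'-(\bar\alpha+r)\dive\tilde u
-\tilde r\dive\underline u,
\]
so Lemma \ref{transp} gives
\[
\|\tilde r'\|_{L^\infty_T(B^s)}\lesssim\|\tilde u\|_{L^1_T(B^{s,s+1})}
+T\|\tilde r\|_{L^\infty_T(B^s)}.
\]
Next take differences in the terms \eqref{terms}, one factor at a time. The law
$B^s\cdot B^{s-1}\subset B^{s-1}$ and the Lipschitz bound for $\phi(r)$ in $B^s$
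give
\[
\|\tilde F\|_{B^{s-1}}\lesssim\delta\big(\|\tilde r\|_{B^s}
+\|\tilde u\|_{B^{s,s+1}}\big),\qquad
\|\nabla\tilde\theta\|_{B^{s-1}}\lesssim\|\tilde r\|_{B^s}.
\]
By \eqref{maxreg} with $p=1$ and $\sigma=s-1$, and since $T\le1$,
\[
\|\tilde u'\|_{L^1_T(B^{s-1,s+1})}\lesssim T\|\tilde r\|_{L^\infty_T(B^s)}
+\delta\|\tilde u\|_{L^1_T(B^{s,s+1})}.
\]
Together these estimates yield
\begin{equation}\label{contr}
|(\tilde r',\tilde u')|_T\le C(\sqrt T+\delta)\,|(\tilde r,\tilde u)|_T.
\end{equation}

Let $C\ge1$ serve in both \eqref{ball} and \eqref{contr}. Fix $T_*$ and
$\delta\le\delta_0/3$ with $C(\sqrt{T_*}+\delta)\le1/2$, and put
$\delta_1=\delta/(2C)$. Then $\Phi$ maps the ball $\|(r,u)\|_{T_*}\le\delta$ to
itself and is a contraction for $|\cdot|_{T_*}$. The ball is complete for this
distance, by Fatou's lemma applied to the dyadic blocks. The fixed point proves
(i). Any solution as in (ii) is a fixed point of $\Phi$, so \eqref{contr} proves
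(ii).
\end{proof}

Take $\varepsilon_0=\delta_1/C_0$. We show by induction on $n$ that there is a
solution on $[0,nT_*]$, continuous with values in $\cA$, such that
$\cX(nT_*)\le C_0\cE_0$. For $n=0$ this is the bound on the data. If it holds for
$n$, then $\|(r,u)\|_{\tL^\infty_{nT_*}(\cA)}\le\delta_1$, and Lemma
\ref{local}(i) extends the solution to $[0,(n+1)T_*]$. On this interval
\[
\cE_0+\|(r,u)\|_{\tL^\infty(\cA)}\le2\delta_1+\delta\le\delta_0,
\]
so Proposition \ref{apriori} gives $\cX((n+1)T_*)\le C_0\cE_0$.

We thus have a global solution with $\cX(t)\le C_0\cE_0$ for all $t$. This implies
\eqref{bound}, because $R^+-\bar R^+=\bar\rho^+r^+$ and $v=\nu^+w^+-\nu^-w^-$. The
blocks of $U$ are continuous in time, so $U\in\mathcal C(\R_+;B^{s-2,s+1})$.
Finally, $\alpha^\pm-\bar\alpha^\pm$ has the form $\phi(r)-\phi(0)$, and
$\rho^\pm-\bar\rho^\pm$ has the form $\phi(r)\theta$. The remaining statements in
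\eqref{class} therefore follow from \eqref{mult} and the Lipschitz bound stated
after it.

\subsection{Uniqueness}
Consider another solution in the class \eqref{class} with the same data. Since
$\cA$ is an algebra, its variables $(r,\theta,u)$ are continuous with values in
$\cA$. Suppose that the two solutions agree on $[0,t_0]$. At time $t_0$ we have
$\|(r,u)\|_\cA\le\delta_1<\delta$. By continuity, both solve \eqref{S} and have
norm at most $\delta$ on a short interval after $t_0$. They agree there by Lemma
\ref{local}(ii). Hence they agree for all times, and Theorem \ref{thm1} is proved.
\hfill$\Box$

\section{Time-decay rates: Proof of Theorem \ref{thm2}}\label{sec4}

In this section constants may depend on $\sigma_0$, and
$\kappa=(s-\sigma_0)/2>1$. As in Guo--Wang \cite{GW}, Xin--Xu \cite{XX} and
\cite{SWYZ}, we first propagate the norm of low index. We then restart the linear
estimates at a large time.

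\subsection{The low-frequency bound}
Let $\sigma_0\le\sigma<s-2$. Each product in \eqref{terms} is a sum of terms
$\nabla^ay\,\nabla^bU$, where $y$ is $r$ or $u$, $a\le1$ and $a+b\in\{1,2\}$. In
particular $\|\nabla^ay\|_{\tL^\infty_T(B^{s+b-2})}\lesssim\cE_0$. We put
$\nabla^bU$ in $\tL^1_T(\dot B^{\sigma+2-b}_{2,\infty})$ and use \eqref{p3} and
\eqref{mult}:
\[
\|N\|_{\tL^1_T(\dot B^\sigma_{2,\infty})}
\lesssim\cE_0\|U\|_{\tL^1_T(\dot B^{\sigma+2}_{2,\infty})}.
\]
Using \eqref{block} for $j\le0$ and \eqref{bound} for $j>0$, we get
\[
\|U\|_{L^\infty_T(\dot B^\sigma_{2,\infty})}
+\|U\|_{\tL^1_T(\dot B^{\sigma+2}_{2,\infty})}
\lesssim M+\cE_0\|U\|_{\tL^1_T(\dot B^{\sigma+2}_{2,\infty})}.
\]
Let $T<\infty$. The right-hand side is finite when $\sigma\ge s-4$, by
\eqref{bound}. The inequality itself shows that finiteness passes from $\sigma+2$
to $\sigma$. So the right-hand side is finite for $\sigma=\sigma_0$, and we may
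absorb its last term. This gives
\begin{equation}\label{low}
\|U(t)\|_{\dot B^{\sigma_0}_{2,\infty}}\lesssim M\qquad\text{for all }t\ge0.
\end{equation}

\subsection{The decay estimates}
For $T\ge1$ let $J_n=[nT,\infty)$, and put
\[
m(T)=\|\theta\|_{\tL^\infty(J_1;B^s)}+\|u\|_{\tL^\infty(J_1;B^{s,s+1})},
\qquad Q=MT^{-\kappa}+\cE_0\,m(T).
\]
The function $m$ is nonincreasing, and $m\lesssim\cE_0$. We repeat the proof of
Lemma \ref{nonlin} on $J_1$ with $p=\infty$. For the last product in
\eqref{terms}, which occurs only in $F$, we now use
$B^{s-1,s}\cdot B^{s-1}\subset B^{s-2,s-1}$. We obtain
\[
\|f\|_{\tL^\infty(J_1;B^{s-2,s})}+\|F\|_{\tL^\infty(J_1;B^{s-2,s-1})}
\lesssim\cE_0\,m(T).
\]
By \eqref{duh} with $t_0=T$,
\[
\|U_j\|_{L^\infty(J_2;L^2)}\lesssim e^{-c\omega_jT}\|U_j(T)\|
+\omega_j^{-1}\|N_j\|_{L^\infty(J_1;L^2)}.
\]
We sum over $j$, using \eqref{low}, \eqref{bound} and
$\sum_j4^{j\kappa}e^{-c4^jT}\lesssim T^{-\kappa}$:
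\[
\|U\|^\ell_{\tL^\infty(J_2;B^s)}+\|U\|^h_{\tL^\infty(J_2;B^{s-1})}\lesssim Q.
\]
Next apply \eqref{heat} to \eqref{weq}, starting at time $2T$:
\[
\|w\|^h_{\tL^\infty(J_3;B^{s+1})}\lesssim e^{-cT}\cE_0
+\|(F,f,u)\|^h_{\tL^\infty(J_2;B^{s-1})}\lesssim Q.
\]
By \eqref{wid}, equation \eqref{theta} can be written as
\[
\partial_t\theta+\gamma\theta=f-\sum\beta^\pm\dive w^\pm,
\qquad\gamma=\sum\frac{\beta^\pm}{\nu^\pm}>0.
\]
Solving it from time $3T$ gives $\|\theta\|^h_{\tL^\infty(J_4;B^s)}\lesssim Q$.
The definition of $w$ then gives $\|u\|^h_{\tL^\infty(J_4;B^{s+1})}\lesssim Q$.
Altogether,
\[
m(4T)\le CMT^{-\kappa}+C\cE_0\,m(T).
\]
If $4^\kappa C\cE_0\le1/2$, the numbers $x_n=4^{n\kappa}m(4^n)$ satisfy
$x_{n+1}\le4^\kappa CM+x_n/2$, so they are $\lesssim M$. Since $m$ is
nonincreasing, $m(t)\lesssim Mt^{-\kappa}$ for $t\ge1$.

Together with \eqref{bound}, this proves \eqref{dec2} and the case $\sigma=s$ of
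\eqref{dec1}. The other cases follow from \eqref{low} and the interpolation
inequality \cite[Proposition 2.22]{BCD}
\[
\|U\|_{B^\sigma}\le C_\sigma\|U\|_{\dot B^{\sigma_0}_{2,\infty}}^{1-\vartheta}
\|U\|_{B^s}^{\vartheta},\qquad\vartheta=\frac{\sigma-\sigma_0}{s-\sigma_0}.
\]
Finally, \eqref{dtr} gives $\|\partial_tR^\pm\|_{B^s}\lesssim M(1+t)^{-\kappa}$.
Integrating over $[t,\infty)$ yields \eqref{dec3}.
\hfill$\Box$

\appendix
\section{Technical lemmas}\label{app}

The following results are standard, and none is specific to \eqref{sys}. Recall
that $s=d/2$. Lemmas \ref{prod} and \ref{comp} also hold in Chemin--Lerner norms,
with the time exponents combined by H\"older's inequality; see
\cite[Section 2.6.3]{BCD}.

\begin{lemma}[{Products; \cite[Section 2.6.1]{BCD}}]\label{prod}
For $\sigma>0$,
\[
\|ab\|_{B^\sigma}\lesssim\|a\|_{L^\infty}\|b\|_{B^\sigma}
+\|b\|_{L^\infty}\|a\|_{B^\sigma}.
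\]
For $\sigma_1,\sigma_2\le s$ with $\sigma_1+\sigma_2>0$,
\[
\|ab\|_{B^{\sigma_1+\sigma_2-s}}\lesssim\|a\|_{B^{\sigma_1}}\|b\|_{B^{\sigma_2}}.
\]
For $\sigma_1\le s$ and $\sigma_2<s$ with $\sigma_1+\sigma_2\ge0$,
\begin{equation}\label{p3}
\|ab\|_{\dot B^{\sigma_1+\sigma_2-s}_{2,\infty}}
\lesssim\|a\|_{B^{\sigma_1}}\|b\|_{\dot B^{\sigma_2}_{2,\infty}}.
\end{equation}
\end{lemma}

\begin{lemma}[{Composition; \cite[Section 2.6.2]{BCD}, \cite[Section 5.5]{RS}}]
\label{comp}
Let $\phi$ be smooth near $0\in\R^n$, and let $\sigma>0$. If
$a\in B^s\cap B^\sigma$ takes values in a fixed small ball centered at $0$, then
$\|\phi(a)-\phi(0)\|_{B^\sigma}\lesssim\|a\|_{B^\sigma}$.
\end{lemma}

\begin{lemma}[Commutators]\label{comm}
Let $b\in B^s$, and let $a$ be a constant plus an element of $B^{s,s+1}$. Then
\[
\sum_j2^{j(s+1)}\|[a,\Dj]b\|\lesssim\|\nabla a\|_{B^s}\|b\|_{B^s}.
\]
\end{lemma}

\begin{proof}
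This is a form of \cite[Lemma 2.100]{BCD}; we recall the argument. Constants
commute with $\Dj$, so we may assume $a\in B^{s,s+1}$. Bony's decomposition
$ab=\dot T_ab+\dot T'_ba$ gives
\[
[a,\Dj]b=[\dot T_a,\Dj]b+\dot T'_{b_j}a-\Dj\dot T'_ba.
\]
By the mean value theorem, the first term has norm at most
$C2^{-j}\|\nabla a\|_{L^\infty}\sum_{|i-j|\le4}\|b_i\|$. By spectral localization,
the other two have norm at most $C\|b\|_{L^\infty}\sum_{i\ge j-4}\|a_i\|$. It
remains to sum over $j$.
\end{proof}

\begin{lemma}[{Transport; \cite[Section 3.2]{BCD}}]\label{transp}
Let $u\in L^1_T(B^{s,s+1})$ and $s-1\le\sigma\le s+1$. Solutions of
$\partial_ta+u\cdot\nabla a=g$ satisfy
\[
\|a\|_{\tL^\infty_T(B^\sigma)}\le\exp\big(C\|u\|_{L^1_T(B^{s+1})}\big)
\big(\|a_0\|_{B^\sigma}+\|g\|_{L^1_T(B^\sigma)}\big).
\]
If $a_0\in\cA$ and $g\in L^1_T(\cA)$, there is a unique solution in
$\mathcal C([0,T];\cA)$.
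\end{lemma}

\begin{lemma}[Lam\'e system]\label{lame}
Solutions of $\bar\rho^\pm\partial_ta-\cL^\pm a=g$ satisfy, for $t\ge t_0$,
\begin{equation}\label{heat}
\|a_j(t)\|\lesssim e^{-c4^j(t-t_0)}\|a_j(t_0)\|
+\int_{t_0}^te^{-c4^j(t-t')}\|g_j(t')\|\,dt'.
\end{equation}
Consequently, for $\sigma\in\R$ and $p\in\{1,2\}$,
\begin{equation}\label{maxreg}
\|a\|_{\tL^\infty_T(B^\sigma)}+\|a\|_{\tL^p_T(B^{\sigma+2/p})}
\lesssim\|a_0\|_{B^\sigma}+\|g\|_{\tL^p_T(B^{\sigma-2+2/p})}.
\end{equation}
\end{lemma}

\begin{proof}
We have $-(\cL^\pm a_j\,|\,a_j)\ge\min(\mu^\pm,\nu^\pm)\|\nabla a_j\|^2$, so the
energy estimate gives \eqref{heat}. Young's inequality in time then gives
\eqref{maxreg}.
\end{proof}

\end{document}
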